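# Degrees of Kripke Incompleteness above K4: Subframe Axioms, Width, and Linearity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the degree of Kripke incompleteness in $\mathsf{NExt\,K4}$ of every logic axiomatized by one subframe formula. It is $2^{\aleph_0}$, with exactly three exceptions, which have degree 1. We also prove that the logic of transitive frames of width at most $n$ has degree $2^{\aleph_0}$ for every $n\ge2$. In the other direction, every logic whose frames are linear below some fixed finite depth has degree 1. This class contains all logics of finite depth and all extensions of $\mathsf{K4.3}$.

## 1 Introduction

The *degree of Kripke incompleteness* of a normal extension $L$ of $L_0$ is the number of logics in $\mathsf{NExt}\,L_0$ with the same Kripke frames as $L$. The notion is due to Fine [4]. Blok [2] computed it in $\mathsf{NExt\,K}$: union-splittings have degree 1, and the other consistent logics have degree $2^{\aleph_0}$. In particular, he determined the degrees of the familiar systems.

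Blok's constructions use non-transitive frames, and the corresponding question for $\mathsf{NExt\,K4}$ is [3, Problem 10.5]. Takahashi [9] surveys this problem and records that no logic was known to have degree at least 3 there. The main known logics of degree 1 are those of finite depth, which have the finite model property (the fmp) by Segerberg [8], and the class that Takahashi obtains with his Subdivision Construction. In both cases, one shows that a union-splitting has the fmp. Bezhanishvili, Bezhanishvili and Moraschini [1] studied the variant of the degree in which only finite frames are counted, and showed that Blok's dichotomy fails for it above $\mathsf{K4}$.

In this paper, we compute Fine's degree for several central families of transitive logics. All degrees are taken in $\mathsf{NExt\,K4}$. We write $\bullet$ for an irreflexive point, $\circ$ for a reflexive point, and $\alpha(F)$ for the subframe formula of a frame $F$.

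**Theorem A.** *Let $F$ be a finite rooted transitive frame. The logic $\mathsf{K4}+\alpha(F)$ has degree 1 if $F$ is $\bullet$, $\circ$, or $\bullet\to\bullet$. Otherwise, it has degree $2^{\aleph_0}$.*

The first two exceptions are $\mathsf{S4}$ and $\mathsf{GL}$. The next result concerns the logics $\mathsf{K4BW}_n$ of frames of width at most $n$. A formula is *$\bot$-free* if it is built from variables with $\land,\lor,\to,\Box$.

**Theorem B.** *Every logic $L$ with $\mathsf{K4}\subseteq L\subseteq\mathsf{K4BW}_2$ that contains a $\bot$-free formula outside $\mathsf{K4}$ has degree $2^{\aleph_0}$. In particular, this holds for $\mathsf{K4BW}_n$ whenever $n\ge2$.*

For finitely axiomatizable logics, the $2^{\aleph_0}$ logics in Theorems A and B can be chosen to be immediate predecessors of the given logic.

At width 1, the answer is the opposite. Call a frame *$n$-linear* if any two points of depth greater than $n$ in a rooted generated subframe are comparable. This condition is defined by a formula $\mathsf{lin}_n$.

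**Theorem C.** *For each $n\ge0$, every normal extension of $\mathsf{K4}+\mathsf{lin}_n$ has degree 1.*

Theorem C covers the logics of finite depth and, for $n=0$, all extensions of $\mathsf{K4.3}$. It cannot be proved through splittings, since $\mathsf{K4}+\mathsf{lin}_n$ is not a union-splitting (Remark 5.8).

Several ideas below come from earlier work. Naming the points of a general frame by formulas, while admitting only finite and cofinite parts of certain sequences, goes back to Fine [4] and Thomason [10]. Intersecting a logic with the logics of such frames is Blok's method [2]. The selection of points maximal in definable sets comes from Fine's work on finite width [5]. The case of $\mathsf{S4}$ in Theorem A is known, and the case of $\mathsf{GL}$ may be folklore; see Kracht [7] for related work on splittings.

The paper is organized as follows. Section 2 collects the preliminaries. Section 3 presents the Path Construction, which Section 4 uses to obtain degree $2^{\aleph_0}$. Section 5 proves the results on degree 1. Section 6 discusses what remains open.

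## 2 Preliminaries

From now on, logics are normal extensions of $\mathsf{K4}$, and all frames and modal spaces (descriptive frames) are transitive. We follow [3]. Put $\Box^+\varphi=\varphi\land\Box\varphi$, and define $\Diamond^+$ dually.

### 2.1 Modal spaces

The *cone* of $x$ is ${\uparrow}x=\{x\}\cup R[x]$, and its points are *above* $x$. For a set $U$, put $\Diamond U=R^{-1}[U]$ and ${\downarrow}U=U\cup\Diamond U$. A point $x\in U$ is *maximal* in $U$ if all points of $U$ above $x$ belong to its cluster. The *depth* of $x$ is the supremum of the lengths of chains of clusters in ${\uparrow}x$. The *width* of a frame is the supremum of the sizes of antichains in its cones.

We use the following standard facts about a modal space $X$; see [3, Chapters 8 and 10].

1. If $U$ is closed, then so are ${\uparrow}U$ and ${\downarrow}U$, and every point of $U$ has a maximal point of $U$ above it. A closed upset and a point outside it can be separated by a clopen upset.
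2. Cones and p-morphic images of $X$ validate $\mathsf{Log}\,X$. The subalgebra generated by a family of clopen sets gives a p-morphic image. This image identifies any points related by a bisimulation that respects the generators.
3. If $X$ is finitely generated, the points of depth at most $n$ form a finite upset of isolated points. For $n\ge1$, every other point sees a point of depth $n$.

**Theorem 2.1** (Fine [5]). *The logic of a modal space of finite width is Kripke complete.*

The logic $\mathsf{K4BW}_n$ is axiomatized by the $\bot$-free formula $\bigvee_{i\le n}\Box(\bigwedge_{j\ne i}\Box^+p_j\to p_i)$.

### 2.2 Subframe formulas

A *subreduction* onto a finite rooted frame $F$ is a partial surjection with admissible fibres that is a p-morphism on its domain.

**Theorem 2.2** (Fine [6], Zakharyaschev [11]; see [3, Chapters 9 and 11]). *For each finite rooted $F$, there is a $\bot$-free formula $\alpha(F)$ that is refuted in a general frame iff that frame has a subreduction onto $F$. Logics axiomatized by such formulas have the fmp.*

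### 2.3 A criterion for degree 1

Call $\varphi$ *witnessed* if every logic not containing $\varphi$ has a Kripke frame refuting $\varphi$.

**Lemma 2.3.** *Let $\varphi$ be witnessed. If $\mathsf{K4}+\varphi$ is Kripke complete, it has degree 1. If all its extensions are Kripke complete, they all have degree 1.*

*Proof.* Suppose that $\varphi\in L$ and that $L'$ has the same Kripke frames as $L$. Then $\varphi\in L'$. In the first case, $L=\mathsf{K4}+\varphi\subseteq L'$, and completeness of $L$ gives $L'\subseteq L$. In the second case, both logics are Kripke complete, so they coincide. ∎

## 3 The Path Construction

### 3.1 The Path Construction: intuition

We place a finite frame $F$ below a frame that represents an infinite path. The vertices of the path are named by variable-free formulas, and each edge is a point that sees its two endpoints. Only finite and cofinite sets of vertices are admissible, so the path has no admissible 2-colouring.

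In a Kripke frame, the colouring by parity is always available. Consequently, no Kripke frame for the resulting logic contains a point that behaves like a point of $F$. On the other hand, $F$ still refutes the $\bot$-free formulas that it refuted before.

### 3.2 Two frames

The frame $G_1$ has points $t$, $w_n$, $v_n$ ($n\in\omega$) and $e_{mn}$ ($m<n$). Its relation is the transitive closure of
$$t\to t,\qquad w_{n+1}\to w_n,\qquad v_n\to t,w_n,\qquad e_{mn}\to v_m,v_n.$$
Its only reflexive point is $t$. It has width 2, since the cone of $e_{mn}$ is the union of the chains $e_{mn},v_n,w_n,\dots,w_0$ and $v_m,t$.

The frame $G_2$ has the same points and two further points $d,s$. All its points except $d$ and $w_0$ are reflexive. The rest of its relation is the transitive closure of
$$w_n\to d,\qquad w_n\to w_k\ \ (k\le n-2),\qquad s\to d,t,$$
$$v_n\to t,\qquad v_n\to w_k\ \ (k\le n),\qquad e_{mn}\to v_m,v_n,s.$$

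In both frames, all cones are finite. We call the $v_n$ *vertices* and the $e_{mn}$ *edges*.

Put $\delta=\Box\bot$ and $\varepsilon=\neg\Diamond^+\delta$. In either frame, $\varepsilon$ is true exactly at $t$. For $G_1$, define
$$\omega_n=\Box^{n+1}\bot\land\Diamond^n\top,\qquad \zeta=\Diamond\varepsilon\land\Diamond\delta,\qquad \nu=\zeta\land\neg\Diamond\zeta.$$
For $G_2$, define
$$\begin{aligned}
\omega_0&=\Diamond\top\land\Box\Box\bot,\\
\omega_1&=\neg\Diamond\varepsilon\land\Diamond\delta\land\neg\Diamond^+\omega_0,\\
\omega_2&=\neg\Diamond\varepsilon\land\Diamond\omega_0\land\neg\Diamond\omega_1,\\
\omega_n&=\neg\Diamond\varepsilon\land\Diamond\omega_{n-2}\land\Diamond\omega_{n-3}\land\neg\Diamond\omega_{n-1}\qquad(n\ge3),\\
\mu&=\Diamond\varepsilon\land\Diamond\delta\land\neg\Diamond\omega_0,\\
\nu&=\Diamond\varepsilon\land\Diamond\omega_0\land\neg\Diamond\mu.
\end{aligned}$$
In both cases, put
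$$\nu_n=\nu\land\Diamond\omega_n\land\neg\Diamond\omega_{n+1},\qquad \rho=\Diamond\nu_0\land\Diamond\nu_1\land\Diamond\nu_2.$$

**Lemma 3.1.** *In each frame, $\omega_n$ is true exactly at $w_n$, $\nu$ exactly at the vertices, and $\nu_n$ exactly at $v_n$.*

*Proof.* In $G_1$, the claim for $\omega_n$ is immediate, and $\zeta$ holds exactly at vertices and edges. In $G_2$, the cases $n\le2$ follow by inspection. For $n\ge3$, the point $w_j$ sees both $w_{n-2}$ and $w_{n-3}$ iff $j\ge n$. Among these points, only $w_n$ does not see $w_{n-1}$. Finally, $\mu$ defines $s$, which is seen by the edges and by no vertex. The remaining claims follow. ∎

### 3.3 The Path Construction: formal definition

Let $G\in\{G_1,G_2\}$, and let $F$ be a finite frame. Let $I=\{n_0<n_1<\cdots\}$ be an infinite subset of $\omega$ containing $0,1,2$. Write $G_I$ for the subframe of $G$ generated by the edges $e_k=e_{n_kn_{k+1}}$.

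The general frame $X_I$ is the disjoint union of $F$ and $G_I$, with every point of $F$ made to see every point of $G_I$. A set is admissible if its intersection with each of
$$\{w_n:n\in\omega\},\qquad\{v_n:n\in I\},\qquad\{e_k:k\in\omega\}$$
is finite or cofinite in that set.

The admissible sets are closed under $\Diamond$. Indeed, each $w_n$ is seen by almost all points of all three sequences. Each of $d,t,s$ is seen by all or none of the points of a given sequence. Finally, $e_k$ sees exactly the vertices $v_{n_k},v_{n_{k+1}}$, and no point of $G_I$ sees an edge other than itself.

**Lemma 3.2** (Path Lemma).

1. *The formula $\rho$ is true in $X_I$ exactly at the points of $F$.*
2. *Every $\bot$-free formula refuted in $F$ is refuted in $X_I$ at a point of $F$.*
3. *$X_I$ validates $\rho\to\Diamond\nu_n$ for $n\in I$, and $\neg\Diamond\nu_n$ for $n\notin I$.*
4. *$X_I$ validates $\neg\rho\to\varphi$ for every $\varphi\in\mathsf{Log}\,G$.*
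5. *Every Kripke frame for $\mathsf{Log}\,X_I$ validates $\neg\rho$, and hence $\mathsf{Log}\,G$.*

*Proof.* The formula $\nu$ is false on $F$, since these points see a point satisfying $\zeta$ (for $G_1$) or $\mu$ (for $G_2$). Thus $\nu$ and $\nu_n$ still define the vertices. A point of $G_I$ sees at most two vertices, whereas a point of $F$ sees all of them. This gives (1), (3) and (4).

For (2), extend a valuation on $F$ by making all variables true throughout $G_I$. By induction, every $\bot$-free formula is true throughout $G_I$ and keeps its truth values on $F$.

For (5), consider
$$\theta=\Diamond(\nu_0\land p)\ \land\ \Box\neg(p\land q)\ \land\ \Box\bigl(\neg\nu\to(\Diamond(\nu\land p)\leftrightarrow\Diamond(\nu\land q))\bigr).$$
Suppose that $\theta$ holds at a point of $F$. Then $p$ holds at $v_{n_0}$, and no vertex satisfies both $p$ and $q$. Applying the last conjunct to $e_0,e_1,\dots$ shows that $p$ holds at $v_{n_k}$ exactly when $k$ is even. Such a valuation is not admissible. Hence $X_I\models\rho\to\neg\theta$.

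The frame $X_I$ also validates $\neg(\nu_i\land\nu_j)$ for $i\ne j$, and
$$\neg\nu\land\Diamond\nu_{n_k}\to\Diamond\nu_{n_{k-1}}\lor\Diamond\nu_{n_{k+1}},$$
with the first disjunct omitted when $k=0$. Take a Kripke frame for $\mathsf{Log}\,X_I$. Make $p$ true where some $\nu_{n_k}$ with $k$ even holds, and $q$ true where some $\nu_{n_k}$ with $k$ odd holds. The formulas just listed show that $\theta$ is true at every point satisfying $\rho$. Therefore no such point exists. As $\rho$ is variable-free, (4) gives the last assertion. ∎

## 4 Degree continuum via the Path Construction

Both applications follow from one scheme.

**Theorem 4.1.** *Let $L$ be a logic valid in $G_1$ or in $G_2$ and containing a $\bot$-free formula $\varphi_0\notin\mathsf{K4}$. Then $L$ has degree $2^{\aleph_0}$. If $L$ is finitely axiomatizable, it has $2^{\aleph_0}$ immediate predecessors with the same Kripke frames as $L$.*

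*Proof.* Choose $G\in\{G_1,G_2\}$ validating $L$ and a finite frame $F$ refuting $\varphi_0$. Put $L_I=L\cap\mathsf{Log}\,X_I$.

Suppose that a Kripke frame for $L_I$ refutes some $\varphi\in L$ at $x$. For $\psi\in\mathsf{Log}\,X_I$, with variables renamed apart from those of $\varphi$, we have $\varphi\lor\Box^+\psi\in L_I$. Hence ${\uparrow}x$ validates $\mathsf{Log}\,X_I$. By Lemma 3.2(5), it validates $L$, a contradiction. So $L_I$ and $L$ have the same Kripke frames.

If $n\in I\setminus J$, then $\varphi_0\lor\neg\Diamond\nu_n$ belongs to $L_J$ and is refuted in $X_I$. Thus the $L_I$ are pairwise distinct, and $L$ has degree $2^{\aleph_0}$.

Now let $L$ be finitely axiomatizable. By Zorn's lemma, there is a logic $M_I$ maximal among the extensions of $\mathsf{Log}\,X_I$ that do not contain $L$. The logic $L\cap M_I$ lies between $L_I$ and $L$, so it has the same Kripke frames as $L$. If $L\cap M_I\subsetneq L'\subseteq L$, then $L\subseteq M_I+L'$. Distributivity of $\mathsf{NExt\,K4}$ then gives $L=(L\cap M_I)+L'=L'$. Hence $L\cap M_I$ is an immediate predecessor of $L$.

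For $I\ne J$, Lemma 3.2(3) and (4) give $L\subseteq M_I+M_J$, so $L=(L\cap M_I)+(L\cap M_J)$. These predecessors are therefore distinct. ∎

Since $G_1$ has width 2, **Theorem B** follows.

**Corollary 4.2.** *If $F$ is not $\bullet$, $\circ$, or $\bullet\to\bullet$, then $\mathsf{K4}+\alpha(F)$ has degree $2^{\aleph_0}$.*

*Proof.* It suffices to show that $G_1$ or $G_2$ validates $\alpha(F)$. Otherwise, each of them has a cone with a subreduction onto $F$. These cones are finite. Hence the fibre of a reflexive point of $F$ contains a reflexive point. The fibre of an irreflexive point consists of irreflexive points.

The subreduction from $G_1$ shows that a reflexive point of $F$ sees only itself. The subreduction from $G_2$ shows that $F$ has at most two irreflexive points, and that these see only irreflexive points. So $F$ is $\circ$ if its root is reflexive, and is $\bullet$ or $\bullet\to\bullet$ otherwise. ∎

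**Remark 4.3.** The same argument applies to any nonempty set of subframe axioms whose frames all have at least two reflexive points, or all have at least three irreflexive points. For example, the logic of finite frames with clusters of size at most $n$ has degree $2^{\aleph_0}$ for each $n\ge1$. The case $n=1$ is the weak Grzegorczyk logic.

## 5 Logics of degree 1

### 5.1 The three exceptional subframe formulas

**Proposition 5.1.** *The formulas $\alpha(\bullet)$, $\alpha(\circ)$ and $\alpha(\bullet\to\bullet)$ are witnessed.*

*Proof.* Let a modal space $X$ refute one of them. By Theorem 2.1, it suffices to obtain from $X$, by taking cones and p-morphic images, a space of finite width refuting the same formula.

*The case $\bullet$.* There is a nonempty clopen $P$ with $P\cap\Diamond P=\emptyset$. Take $x\in P$. If ${\uparrow}x$ contains a dead end, its cone suffices. Otherwise, collapsing $R[x]$ maps ${\uparrow}x$ onto $\bullet\to\circ$.

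*The case $\circ$.* There is a nonempty clopen $T\subseteq\Diamond T$. Let $X_k$ be the set defined by $\Box^{k+1}\bot\land\Diamond^k\top$.

Suppose first that, for some least $k$, a point $x\notin{\downarrow}X_k$ satisfies $\Diamond^k\top$. Each point of ${\uparrow}x$ satisfying $\Diamond^k\top$ sees such a point, and sees each of $X_0,\dots,X_{k-1}$. Thus ${\uparrow}x$ maps onto a finite chain with a reflexive root.

Otherwise, every point outside $\bigcup_kX_k$ sees each $X_k$. The set $U={\downarrow}T$ is disjoint from all the $X_k$. By compactness, every point outside $\bigcup_kX_k$ also sees a point of $V=X\setminus(U\cup\bigcup_kX_k)$. The subalgebra generated by $U$ therefore gives a linear space with points $X_0,X_1,\dots,V,U$. The last point is isolated and reflexive, as required.

*The case $\bullet\to\bullet$.* Passing to a cone, we may assume that $X$ has an isolated irreflexive root $r$, and that $Y=R[r]$ contains a nonempty clopen $P$ with $P\cap\Diamond P=\emptyset$.

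Suppose that $Y$ has no dead end. Put $O=Y\setminus{\downarrow}P$ and $U=Y\cap\Diamond P$. Every point of $Y$ sees $O$. If $U\subseteq\Diamond U$, collapse each nonempty set among $O,P,U,\{r\}$ to a point. Otherwise, the cone of a point in $U\setminus\Diamond U$ maps onto $\bullet\to\bullet\to\circ$. Either way, we obtain a finite frame with two comparable irreflexive points.

Now suppose that the set $D$ of dead ends in $Y$ is nonempty. The Heyting algebra of clopen upsets generated by $D$ gives a p-morphism $h$ from the reflexive closure of $Y$ onto a closed upset $N$ of the Rieger–Nishimura space. Recall that this space has width 2. It consists of isolated points of finite depth and one limit point below them all. The set $D$ is the fibre of a maximal point $d$, and every non-maximal point is below $d$.

Call $z\ne d$ *regular* if $h^{-1}(z)\subseteq\Diamond h^{-1}(z)$. A maximal point other than $d$ is regular, and so is the limit point, by compactness. If all $z\ne d$ in $N$ are regular, then $h$ is a p-morphism for $R$ once $d$ is made irreflexive. Restoring $r$ gives the desired space.

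Otherwise, take a non-regular $z\ne d$ of least depth and a point $x\in h^{-1}(z)\setminus\Diamond h^{-1}(z)$. Then $h$ maps ${\uparrow}x$ onto the finite frame ${\uparrow}z$, with $z$ and $d$ made irreflexive. This frame refutes $\alpha(\bullet\to\bullet)$. ∎

Together with Theorem 2.2, Lemma 2.3 and Corollary 4.2, this proves **Theorem A**.

### 5.2 Linearity below a finite depth

Put $\mathsf{bd}_0=\bot$ and $\mathsf{bd}_{k+1}=\Diamond(\Box p_{k+1}\land\neg\mathsf{bd}_k)\to p_{k+1}$. In a Kripke frame or modal space, $\mathsf{bd}_n$ can be refuted at $x$ iff $x$ has depth greater than $n$. Let $\mathsf{bd}'_n$ be a copy in fresh variables, and define
$$\mathsf{lin}_n=\neg\bigl(\Diamond^+(\neg\mathsf{bd}_n\land\Box^+p\land\neg q)\land\Diamond^+(\neg\mathsf{bd}'_n\land\Box^+q\land\neg p)\bigr).$$
A Kripke frame or modal space validates $\mathsf{lin}_n$ iff it is $n$-linear.

**Lemma 5.2.** *Every extension of $\mathsf{K4}+\mathsf{lin}_n$ is Kripke complete.*

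*Proof.* A logic is determined by its finitely generated spaces. Such a space has finitely many points of depth at most $n$, so it has finite width if it is $n$-linear. Apply Theorem 2.1. ∎

It remains to show that $\mathsf{lin}_n$ is witnessed. A *based space* is a modal space $Z$ with a finite upset $S$ of isolated points whose singletons generate its algebra. Points outside $S$ are *deep*. A point is *forked* if its cone contains two incomparable deep points. Given a p-morphism $\pi:X\to Z$, we call a point of $X$ deep if its image is deep, and define forked points of $X$ in the same way.

The forked points form an open downset. Indeed, incomparable deep points lie in $E\setminus E'$ and $E'\setminus E$, respectively, for some clopen downsets $E,E'$ of deep points. Every point of
$${\downarrow}(E\setminus E')\cap{\downarrow}(E'\setminus E)\tag{$*$}$$
is then forked.

For deep points of $Z$, write $\sigma<\tau$ if $\tau R\sigma$ and $\sigma\ne\tau$.

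**Lemma 5.3.** *In a based space, deep clusters are singletons. If $z$ is not forked, then $<$ well-orders the deep points of ${\uparrow}z$, and each initial segment $\{\xi:\xi\le\sigma\}$ is clopen in ${\uparrow}z$.*

*Proof.* Deep points of one cluster satisfy the same formulas in the generators, so they coincide.

Suppose that $z_0>z_1>\cdots$ in ${\uparrow}z$. We may assume that all $z_j$ see the same points of $S$. Let $A$ consist of the points between $z_0$ and some $z_j$. Each point of $A$ sees $A$. By linearity, all points of $A$ see the same points outside $A$. They are therefore bisimilar and coincide, a contradiction.

Finally, $\{\xi:\xi\le\sigma\}$ is closed. Its complement in ${\uparrow}z$ is also closed: it consists of points of $S$ and the downset of the order-successor of $\sigma$, if there is one. ∎

The next two lemmas treat the two possible locations of a fork.

### 5.3 A fork at the root

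**Lemma 5.4.** *Let $Z$ be a based space with an isolated root $r$ that is its only forked point. Let $K$ be the Kripke frame induced on $S\cup\{r\}$ and the deep points that are maximal in some clopen set. Then $K\models\mathsf{Log}\,Z$, and $K$ has two incomparable deep points.*

*Proof.* For the second assertion, take maximal points of $E\setminus E'$ and $E'\setminus E$, with $E,E'$ as in $(*)$.

Suppose that a valuation on $K$ refutes $\varphi$. We construct a refuting valuation on $Z$. Treat $\Diamond$ as primitive, and let $\Sigma$ be the set of subformulas of $\neg\varphi$. For $x\in K$, let $\mathrm{tp}(x)$ be the set of members of $\Sigma$ true at $x$.

Put $D=Z\setminus(S\cup\{r\})$. Throughout the proof, downsets are taken in $D$. For $x\in D$ and $z\in K\cap D$, put
$$S(x)=R[x]\cap S,\qquad a(x)=\bigcup_{y\in S(x)}\mathrm{tp}(y),\qquad b(z)=\bigcup_{y\in K\cap D,\ y<z}\mathrm{tp}(y).$$
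For $\Gamma\subseteq\Sigma$, a *$\Gamma$-labelling* of a clopen downset $N$ is a map $\lambda:N\to\{\mathrm{tp}(y):y\in K\cap D\}$ with clopen fibres such that
$$\Diamond\psi\in\lambda(x)\iff\psi\in\Gamma\cup a(x)\cup\bigcup_{y\in R[x]\cap N}\lambda(y)\tag{L}$$
for all $x\in N$ and $\Diamond\psi\in\Sigma$.

No point of $D$ is forked. Hence the sets ${\downarrow}m$, for $m$ maximal in $N$, partition $N$. Call them its *components*. A labelling restricts to a labelling of any clopen union of components. We need two operations.

*Shrinking.* If $m$ is maximal in $N$ and $O\supseteq{\downarrow}m$ is open, then some clopen union of components contains $m$ and is contained in $O$. To see this, choose a clopen upset $U\supseteq N\setminus O$ with $m\notin U$, and take $N\setminus{\downarrow}(U\cap N)$.

*Gluing.* Let $P\subseteq D$ be an antichain. Suppose that each $x\in P$ is maximal in a clopen downset $N_x$ with a $\Gamma$-labelling $\lambda_x$. Let $B\subseteq{\downarrow}P\subseteq O$, where $B$ is closed and $O$ is open, and let $P_0\subseteq P$ be finite. Then some clopen downset $M$ with $B\cup P_0\subseteq M\subseteq O$ has a $\Gamma$-labelling that agrees with $\lambda_x$ on ${\downarrow}x$ for every $x\in P_0$.

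Indeed, shrink each $N_x$ into $O\setminus(P_0\setminus\{x\})$. Choose finitely many of these sets covering $B$, including those with $x\in P_0$, and let $M$ be their union. Label a component of $M$ according to the first chosen $N_x$ containing its maximal point. The components whose maximal points lie in $N_x$ make up the clopen set $M\setminus{\downarrow}(M\setminus N_x)$. So the fibres are clopen, and the other requirements follow from the choices.

**Claim 5.5.** *Every $z\in K\cap D$ is maximal in a clopen downset with a $b(z)$-labelling $\lambda$ such that each member of $\Sigma$ true somewhere in $K\cap{\downarrow}z$ belongs to $b(z)$ or to a label on ${\downarrow}z$.*

*Proof.* Put $\Gamma=b(z)\cup\mathrm{tp}(z)$. We use downward induction on the pair $(\Gamma,S(z))$, ordered by inclusion in both coordinates.

Call $x\in K\cap{\downarrow}z$ *new* if $\mathrm{tp}(x)\not\subseteq\Gamma$ or $S(x)\ne S(z)$. Let $P$ be the set of maximal new points. By Lemma 5.3, every new point lies in ${\downarrow}P$. Each $x\in P$ has $b(x)=\Gamma$ and a strictly larger pair than $z$, so the induction hypothesis applies to it.

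Choose a clopen $A\subseteq D$ in which $z$ is maximal and on which $S(x)=S(z)$. If $z$ is irreflexive, replace $A$ by $A\setminus\Diamond A$, so that $A\cap\Diamond A=\emptyset$. If $z$ is reflexive, replace $A$ by $A\setminus{\downarrow}(A\setminus\Diamond A)$, so that $A\subseteq\Diamond A$.

We now define a set $B$.

- Suppose that some $y\in(K\cap D)\setminus{\downarrow}P$ sees $z$. Choose $y=z$ if $z$ is reflexive. Put $u=\mathrm{tp}(y)$ and $B=\{x\in{\downarrow}A:S(x)\ne S(z)\}$. Then $u\subseteq\Gamma$, and $\Diamond\psi\in u$ iff $\psi\in\Gamma\cup a(z)$.
- If there is no such $y$, then $z$ is irreflexive. Put $B={\downarrow}A\setminus A$.

In both cases, $B$ is a clopen downset omitting $z$. Moreover, $B\cap{\downarrow}z\subseteq{\downarrow}P$. Indeed, a maximal point of $B$ above a point of $B\cap{\downarrow}z$ belongs to $K$ and, by linearity, sees $z$. It is new in the first case, and lies in ${\downarrow}P$ by assumption in the second.

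Choose a finite $P_0\subseteq P$ such that each member of $\Sigma\setminus\Gamma$ true somewhere in $K\cap{\downarrow}z$ is true somewhere in $K\cap{\downarrow}P_0$. Gluing gives a $\Gamma$-labelling $\lambda'$ of a clopen downset $M\supseteq B\cap{\downarrow}z$ with $z\notin M$.

Put $A'=A\setminus M$. Shrink ${\downarrow}A'$ to a clopen union $N$ of components that contains $z$ and is disjoint from $B\setminus M$. Let $\lambda$ be $\lambda'$ on $N\cap M$, be $\mathrm{tp}(z)$ on $N\cap A'$, and be $u$ elsewhere. The last part is empty when $u$ is undefined.

We verify (L) with $b(z)$ in place of $\Gamma$.

- If $z$ is irreflexive and $x\in N\cap A'$, then $x$ sees no point of $N$. So (L) is the truth condition at $z$.
- Any other $x\in N\setminus M$ has label $u$, sees $A'$, and satisfies $S(x)=S(z)$. The labels above it are $u$ or $\mathrm{tp}(z)$. So the set on the right of (L) is $\Gamma\cup a(z)$, as required.
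- If $x\in N\cap M$, then $x$ sees $A'$. The labels on $R[x]\cap(N\setminus M)$, together with $b(z)$, contribute exactly $\Gamma$. By linearity, $R[x]\cap M\subseteq N$. So (L) follows from the condition for $\lambda'$.

The requirement on formulas true in $K\cap{\downarrow}z$ follows from $\lambda(z)=\mathrm{tp}(z)$ and the choice of $P_0$. ∎

Apply the claim to the maximal points of $D$, for which $b(z)=\emptyset$. Gluing gives a $\emptyset$-labelling $\lambda$ of $D$. With a suitable finite $P_0$, its labels contain exactly the members of $\Sigma$ true somewhere in $K\cap D$.

Extend $\lambda$ by $\mathrm{tp}$ on $S\cup\{r\}$, and make a variable true at $x$ iff it belongs to $\lambda(x)$. This valuation is clopen. By induction, a member of $\Sigma$ is true at $x$ iff it belongs to $\lambda(x)$. The modal step uses (L) on $D$. At $r$, it uses the fact that the same formulas occur above $r$ as in $K$. Since $\neg\varphi$ occurs in a label, $Z$ refutes $\varphi$. ∎

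### 5.4 A fork above a linear quotient

**Lemma 5.6.** *Let $\pi:X\to Z$ be a p-morphism, where $Z$ is a based space with a root that is not forked. If $X$ has a forked point, then some cone of $X$ has a p-morphic image of finite width through which $\pi$ factors and which has a forked point.*

*Proof.* Choose a forked point whose image $\tau$ is least. Above it, choose a maximal point $r$ of a set of the form $(*)$, and replace $X$ by ${\uparrow}r$. All forked points now have image $\tau$.

The cluster $C$ of $r$ is clopen. In $Y=X\setminus C$, the two sets intersected in $(*)$ give disjoint nonempty clopen downsets $W,W'$ of deep points. Downsets below are taken in $Y$.

For a clopen downset $U\subseteq W$ and $x\in U$, call the closed set $\pi(R[x]\setminus U)$ the *$U$-view* of $x$. We find a nonempty such $U$ satisfying:

(a) all points of $U$ have the same $U$-view;

(b) either $U\subseteq\Diamond U$, or $U$ contains no nonempty clopen $T\subseteq\Diamond T$.

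First restrict $W$ to the points at which $\pi(R[x])\cap S$ takes one fixed maximal value. This makes the part of every view in $S$ constant. There are two cases.

*Case 1: $W$ contains a forked point.* Shrink $W$ so that all its points are forked, and hence have image $\tau$. Every view then contains all $\sigma<\tau$, and only the presence of $\tau$ can vary.

If $\tau$ is not isolated in ${\uparrow}\tau$, it belongs to every view, because views are closed. Suppose that $\tau$ is isolated in ${\uparrow}\tau$ and belongs to some $U$-view. Then replace $W$ by the clopen downset of points of $U$ whose $U$-view contains $\tau$. In all cases, (a) now holds for every clopen downset contained in $W$.

Take $U={\downarrow}T$ if $W$ contains a nonempty clopen $T\subseteq\Diamond T$, and take $U=W$ otherwise.

*Case 2: $W$ contains no forked point.* Let $T$ be a nonempty clopen subset of $W$ with $T\subseteq\Diamond T$, if one exists, and let $T=W$ otherwise. Let $\sigma$ be the least point of $\pi(T)$. By Lemma 5.3, $T_\sigma=T\cap\pi^{-1}(\sigma)$ is clopen. The set $U={\downarrow}T_\sigma$ satisfies (b).

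If $m\in T_\sigma$ is above $x\in U$, then by linearity every deep point of $R[x]\setminus U$ is seen by $m$. So $x$ and $m$ have the same view, and comparable points of $U$ have the same view. Its deep part is $\{\xi:\xi<\sigma\}$ or $\{\xi:\xi\le\sigma\}$.

If $\sigma$ is not isolated in ${\uparrow}\tau$, only the second possibility occurs. Otherwise, the two possibilities partition $U$ into clopen sets with no edges between them. A nonempty one of these sets satisfies (a) and (b).

Choose $U'\subseteq W'$ in the same way. Consider the quotient given by the subalgebra generated by $U,U',C$ and the sets $\pi^{-1}(c)$, $c\in S$. The map $\pi$ factors through it.

On the upset $Y\setminus(U\cup U')$, points with the same $\pi$-image are identified, so this part has finite width. The cluster $C$ becomes one point. If $U\subseteq\Diamond U$, then (a) shows that all points of $U$ are bisimilar, so $U$ also becomes one point.

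Otherwise, let $U_k$ be the clopen set of points whose longest path in $U$ has exactly $k$ steps. Every point of $U\setminus(U_0\cup\dots\cup U_k)$ sees $U_k$. Indeed, those that do not would form a clopen set $T\subseteq\Diamond T$, which is empty by (b). By compactness, every point of $U_\infty=U\setminus\bigcup_kU_k$ also sees $U_\infty$. By (a), the sets $U_k$ and $U_\infty$ consist of bisimilar points. Thus the image of $U$ is a chain.

The same holds for $U'$, so the quotient has finite width. The images of $U$ and $U'$ are deep and incomparable, so its root is forked. ∎

### 5.5 Proof of Theorem C

**Proposition 5.7.** *The formula $\mathsf{lin}_n$ is witnessed.*

*Proof.* Let $\mathsf{lin}_n\notin M$. Take a finitely generated $M$-space $X$ refuting it, and let $S$ be its set of points of depth at most $n$. The singletons of $S$ generate a subalgebra. This gives a based space $Z$ and a p-morphism $\pi:X\to Z$ that is injective on $S$, with $\pi^{-1}\pi(S)=S$. Deep points have depth greater than $n$, both in $Z$ and in any space mapping p-morphically into $Z$.

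Let $\Phi$ be the open set of forked points of $Z$. If $\Phi$ is nonempty and closed, take a maximal point $r\in\Phi$. Lemma 5.4, applied to ${\uparrow}r$, gives a Kripke frame for $M$ that is not $n$-linear.

Otherwise, some $z\notin\Phi$ lies in the closure of the set of images of forked points of $X$. If $\Phi=\emptyset$, any such image will do. If $\Phi$ is not closed, take a boundary point, noting that preimages of forked points are forked.

Introduce variables $g_c$ for the singletons of $S$, and put $g=\bigvee_{c\in S}g_c$. Take all formulas in these variables that are true at $z$, together with
$$\Diamond^+(\neg g\land\Box^+p\land\neg q)\land\Diamond^+(\neg g\land\Box^+q\land\neg p).$$
Every finite part of this set is satisfiable in $X$. The whole set therefore holds at a point $x'$ of a canonical space for $M$. Restriction to the variables $g_c$ gives a p-morphism ${\uparrow}x'\to{\uparrow}z$, with respect to which $x'$ is forked.

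Lemma 5.6 yields an $M$-space of finite width that is not $n$-linear. By Theorem 2.1, $M$ has a Kripke frame refuting $\mathsf{lin}_n$. ∎

**Theorem C** follows from Lemmas 2.3 and 5.2 and Proposition 5.7.

**Remark 5.8.** The logic $\mathsf{K4}+\mathsf{lin}_n$ is not a union-splitting. Let $H$ consist of the chain $w_0,w_1,\dots$ from $G_1$, a reflexive point seeing $w_0,\dots,w_n$, and a root below all these points. Then $H$ is not $n$-linear. With the formulas $\omega_k$ for $G_1$, the formula
$$\chi=\Diamond(\Diamond^{n+2}\top\land\neg\Diamond^+\omega_{n+1})\land\Diamond\omega_{n+1}$$
is true only at its root. So $H$ validates $\neg\chi\to\mathsf{lin}_n$ and all formulas $\chi\to\Diamond\omega_k$. The $\omega_k$ are pairwise incompatible, so all finite frames for $\mathsf{Log}\,H$ are $n$-linear. Hence $H$ validates every Jankov formula in $\mathsf{K4}+\mathsf{lin}_n$. Since union-splittings in $\mathsf{NExt\,K4}$ are axiomatized by Jankov formulas (see [9]), this logic is not one of them.

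## 6 Conclusions and future work

Blok's dichotomy holds in $\mathsf{NExt\,K4}$ for logics with one subframe axiom, and only three of them have degree 1. Among the logics $\mathsf{K4BW}_n$, the boundary lies between widths 1 and 2.

These results do not determine the degree of every transitive logic, or even of every logic with several subframe axioms. The Path Construction depends on variable-free formulas that distinguish dead ends from reflexive points, so it does not apply above $\mathsf{S4}$ or $\mathsf{GL}$. In particular, we leave open whether every extension of $\mathsf{S4}$ of finite width has degree 1. By Fine's theorem, this asks whether a logic above $\mathsf{S4}$ must have finite width when its Kripke frames have uniformly bounded width. Theorem B shows that the corresponding statement above $\mathsf{K4}$ is false. More precisely, the logics $\mathsf{Log}\,X_I$ already separate the width of a logic from that of its Kripke frames by an arbitrary finite amount, and intersecting them over all finite $F$, with $G=G_1$ and $I$ fixed, gives a logic of unbounded width whose Kripke frames have width at most 2, since the formulas used in Lemma 3.2(5) do not depend on $F$.
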